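\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage{hyperref}

\newtheorem{Theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\II}{\mathbf{1}}
\newcommand{\bbb}{\mathfrak{b}}
\newcommand{\Ups}{\Upsilon}
\newcommand{\pmat}[1]{\begin{pmatrix} #1 \end{pmatrix}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix} #1 \end{smallmatrix}\right)}
\newcommand{\qtx}[1]{\quad\text{#1}\quad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\spec}{spec}

\title[Transfer matrices and absorbing boundaries]{Transfer matrices and absorbing boundaries: a short proof of Sadel's formula for the spectral measure}
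\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sadel showed that the spectral measure of a discrete Hermitian operator with locally finite hopping is, apart from the contribution of compactly supported eigenfunctions, a weak limit of densities given by extremal products of rectangular transfer matrices. We give a short proof of the full statement which uses no spectral averaging. The operator is cut off with an absorbing boundary. The states that escape absorption are spanned by the compactly supported eigenfunctions, and on their orthogonal complement Cauchy's formula for one rational function gives the density. The products of transfer matrices come from splitting the eigenvalue equation at the last shell, so the semi-group of boundary resolvent data is not needed either.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

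\subsection{The model and earlier work}

Consider a Hermitian matrix $H$ indexed by a countably infinite set $\GG$, with finitely many non-zero entries in each row. One says that $H$ has locally finite hopping. It defines a symmetric operator, not necessarily bounded, on the compactly (that is, finitely) supported functions in $\ell^2(\GG)$. Schr\"odinger operators on locally finite graphs are the main examples. Our scalar products are linear in the second argument.

For one-dimensional operators, a formula of Carmona \cite{Ca}, \cite[Theorems~III.3.2 and III.3.6]{CL} recovers the spectral measure as a weak limit of densities built from transfer matrices. It underlies criteria for absolutely continuous spectrum such as those in \cite{LS}. After treating one-channel operators \cite{Sa-OC}, Sadel extended the formula to locally finite hopping \cite[Theorem~1]{Sa}. In this setting each step carries an affine space of rectangular transfer matrices, and one optimizes over all their products. The theorem has since been applied to strips \cite{GS}, and Berm\'udez-C\'ardenas, Sadel and Taarabt \cite{BST} have extended it to matrix-valued measures. The purpose of this note is a simpler proof.

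Most of the work in \cite{Sa} goes into three steps.
\begin{enumerate}[(a)]
\item The product rule for the sets of transfer matrices is derived from a partial semi-group of resolvent data, using Schur complements and a factorization result for right inverses \cite[Sections~3, 4 and Appendix~A]{Sa}.
\item Finite-volume spectral measures are averaged over self-adjoint boundary conditions, with one Cauchy variable per channel. The averages converge by the limit point property of Weyl discs \cite[Sections~6 and 7]{Sa}.
\item The atoms that survive the averaging are identified by Fubini's theorem and rank-one perturbation theory \cite[Section~7]{Sa}.
\end{enumerate}
The proof in \cite{BST} replaces the Weyl discs by strong resolvent convergence. It keeps the averaging and quotes (a) from \cite{Sa}.

Here, step (a) is replaced by splitting one linear equation into two blocks. In place of (b) and (c) we use a single dissipative matrix $L_n$. An elementary identity shows that its eigenvectors with real eigenvalue are compactly supported eigenfunctions of $H$. We project these out at the start, so no singular part ever has to be analyzed. The same identity gives the density and the convergence. Beyond the spectral theorem and Cauchy's formula, the only result we quote is the continuity theorem for Stieltjes transforms.

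Several ingredients are not new. For Jacobi matrices, the link between Carmona's formula and a non-real boundary condition can be found in \cite{KR} and \cite[Section~2]{Si}. The resolvent of $L_n$ occurs in \cite{Sa, BST} as the value of the Cauchy average. Splitting off the self-adjoint part of a dissipative operator is classical, cf.\ \cite[Theorem~I.3.2]{SF} for contractions. The spaces of eigenfunctions in Section~\ref{sec-main} are defined as in \cite{BST}, and the final Cauchy--Schwarz step is that of \cite{Sa}. Our contribution is to use this splitting in place of the averaging, together with the direct proof of the product rule.

\subsection{Shells and channels}

We follow the notation of \cite{Sa}. Let $\GG=\bigsqcup_{n\geq 0}S_n$ be a partition into finite shells such that $H$ has no non-zero entries between $S_j$ and $S_k$ for $|j-k|\geq 2$. On a connected graph the spheres around a point will do. We regard $\ell^2(S_n)$ and
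$$
\Hh_n\,:=\,\ell^2(S_0\cup\dots\cup S_n)
$$
as subspaces of $\ell^2(\GG)$, and denote the compressions of $H$ to them by $V_n$ and $H_{0,n}$, respectively.

For $n\geq1$ let $r_n\geq 1$ be the rank of the block of $H$ leading from $S_{n-1}$ to $S_n$. Write this block, in any way, as $-\Ups_n\Phi_{n-1}^*$ with injective maps
$$
\Ups_n:\CC^{r_n}\to\ell^2(S_n)\,,\qquad \Phi_{n-1}:\CC^{r_n}\to\ell^2(S_{n-1})\,.
$$
Also fix a non-zero root vector $\Ups_0\in\ell^2(S_0)$ and put $r_0=1$. For $\psi\in\Hh_n$ we have
\begin{equation}\label{eq-H}
H\psi\,=\,H_{0,n}\psi\,-\,\Ups_{n+1}\Phi_n^*\psi\,.
\end{equation}
The map $\Ups_{n+1}$ is injective and its range is orthogonal to $\Hh_n$. Hence, for $\psi\in\Hh_n$,
\begin{equation}\label{eq-eigen}
H\psi=\lambda\psi\quad\Longleftrightarrow\quad H_{0,n}\psi=\lambda\psi\ \text{ and }\ \Phi_n^*\psi=0\,.
\end{equation}

\subsection{Boundary data and sets of transfer matrices}

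The boundary data of the shells $0$ to $n$, and of the shell $n$ alone, are the rational matrix functions
\begin{align}
\pmat{\alpha^z_{0,n}&\beta^z_{0,n}\\ \gamma^z_{0,n}&\delta^z_{0,n}}\,&:=\,\pmat{\Ups_0^*\\ \Phi_n^*}(H_{0,n}-z)^{-1}\pmat{\Ups_0&\Phi_n}\,,\label{eq-R}\\
\pmat{\alpha^z_{n}&\beta^z_{n}\\ \gamma^z_{n}&\delta^z_{n}}\,&:=\,\pmat{\Ups_n^*\\ \Phi_n^*}(V_n-z)^{-1}\pmat{\Ups_n&\Phi_n}\,.\label{eq-Rn}
\end{align}
Both are Hermitian for real $z$. Let $A^1_{0,n}\subset\RR$ be the set of poles of \eqref{eq-R}. The transfer matrices are defined under the following conditions.

\medskip
\noindent{\bf Assumptions:}\\
{\bf (A1)} $r_n\leq r_{n+1}$ for all $n\geq0$.\\
{\bf (A2)} For each $n\geq 0$, the map $\beta^\lambda_n:\CC^{r_{n+1}}\to\CC^{r_n}$ is onto for almost every $\lambda\in\RR$.
\medskip

Call $\lambda\in\RR$ {\it $n$-regular} if, for every $k\leq n$, it is an eigenvalue of neither $V_k$ nor $H_{0,k}$, and $\beta_k^\lambda$ is onto. The minors of $\beta^\lambda_k$ are rational in $\lambda$, so under (A2) all but finitely many $\lambda$ are $n$-regular. For such $\lambda$ the $n$-th set of transfer matrices is
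$$
\TT^\lambda_n\,:=\,\left\{\pmat{B&-\bbb\\ \delta^\lambda_nB&\gamma^\lambda_n-\delta^\lambda_n\bbb}\,:\,B,\bbb\in\CC^{r_{n+1}\times r_n},\ \ \beta^\lambda_nB=\II,\ \ \beta^\lambda_n\bbb=\alpha^\lambda_n\right\}.
$$
The matrices with $\bbb=B\alpha^\lambda_n$ form a non-empty subset $\T^\lambda_n\subset\TT^\lambda_n$. The set of Dirichlet boundary vectors is
$$
\D^\lambda_n\,:=\,\left\{\pmat{u\\ \delta^\lambda_{0,n}u}\,:\,u\in\CC^{r_{n+1}},\ \ \beta^\lambda_{0,n}u=1\right\}.
$$
A product of sets of matrices means the set of all products. We will need the following product rule, cf.\ \cite[Proposition~1.1(iv)]{Sa}. It is proved in Section~\ref{sec-prod}.

\begin{prop}\label{prop-prod}
If $\lambda$ is $n$-regular, then
$$
\D^\lambda_n\,=\,\TT^\lambda_n\cdots\TT^\lambda_1\TT^\lambda_0\pmat{1\\0}\,=\,\T^\lambda_n\cdots\T^\lambda_1\T^\lambda_0\pmat{1\\0}.
$$
In particular, $\D^\lambda_n$ is not empty.
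\end{prop}

\section{Main Result}\label{sec-main}

From now on $H$ is {\it self-adjoint with its natural domain}. This means that it is essentially self-adjoint on the compactly supported functions, and that $H$ denotes the closure. Let $\mu$ be the spectral measure at the root, so that $\int f\,d\mu=\langle\Ups_0,f(H)\Ups_0\rangle$.

Let $\Kk_n$ be the span of the eigenfunctions of $H$ that lie in $\Hh_n$. These spaces increase with $n$, and we let $\Kk$ be the closure of their union. Define $\nu$ as the spectral measure of $H$ at the orthogonal projection of $\Ups_0$ onto $\Kk$. This is the part of $\mu$ generated by the compactly supported eigenfunctions. Finally, for $\lambda\in\RR\setminus\spec(H_{0,n})$ let
$$
\rho_n(\lambda)\,:=\,\frac1\pi\left\|\big(\II+(\delta^\lambda_{0,n})^2\big)^{-1/2}\,\gamma^\lambda_{0,n}\right\|^2.
$$

\begin{Theo}[{Sadel \cite[Theorem~1]{Sa}}]\label{Theo-main}
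Let $H$ be self-adjoint with its natural domain.
\begin{enumerate}[{\rm (i)}]
\item $\nu$ is a point measure, and all its atoms lie in $\liminf_nA^1_{0,n}=\bigcup_{m\geq0}\bigcap_{n\geq m}A^1_{0,n}$.
\item For every bounded continuous function $f$ on $\RR$,
$$
\int f\,d\mu\,=\,\int f\,d\nu\,+\,\lim_{n\to\infty}\int f(\lambda)\,\rho_n(\lambda)\,d\lambda\,.
$$
\item If {\rm (A1)} and {\rm (A2)} hold, then for each $n$ and all but finitely many $\lambda\in\RR$,
\begin{align*}
\pi\rho_n(\lambda)\,=\,\Big(\min_{\mathbf u\in\D^\lambda_n}\|\mathbf u\|^2\Big)^{-1}
\,&=\,\max_{\substack{T_k\in\TT^\lambda_k\\ 0\leq k\leq n}}\left\|T_n\cdots T_1T_0\pmat{1\\0}\right\|^{-2}\\
&=\,\max_{\substack{T_k\in\T^\lambda_k\\ 0\leq k\leq n}}\left\|T_n\cdots T_1T_0\pmat{1\\0}\right\|^{-2}.
\end{align*}
\end{enumerate}
\end{Theo}

Inserting (iii) into (ii) gives the four expressions for $\mu$ stated in \cite{Sa}. Parts (i) and (ii) do not require (A1) or (A2).

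\begin{rem}
In the statement in \cite{Sa} the index under the maxima starts at $1$, which leaves $T_0$ unspecified. The matrix $T_0$ is meant to vary too, as it does in \cite[Proposition~1.1(iv)]{Sa} and \cite[Theorem~3]{BST}. It cannot be fixed arbitrarily. For example, take the ladder with $V_n=\smat{0&1\\1&0}$, $\Phi_n=\Ups_{n+1}=\II$ and $\Ups_0=e_+$, where $e_\pm=2^{-1/2}\smat{1\\ \pm1}$. Then $\mu$ is the semicircle law on $[-1,3]$. If $T_0$ is formed with $B=(1-\lambda)e_++e_-$, the $e_-$ component of the product is the Dirichlet solution of a free Jacobi matrix with spectrum $[-3,1]$. The resulting densities therefore tend to zero uniformly on $[2,3]$.
\end{rem}

\section{Splitting the eigenvalue equation}\label{sec-prod}

That transfer matrices propagate the boundary values of solutions is noted in \cite[Proposition~1.3]{Sa}. The product rule, including the one for the smaller sets $\T^\lambda_k$, can be read off from this point of view.

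\begin{proof}[Proof of Proposition~\ref{prop-prod}]
We omit the superscript $\lambda$ and put $\D_{-1}:=\{\smat{1\\0}\}$. Since $\T_k\subset\TT_k$, it suffices to show
\begin{equation}\label{eq-incl}
\TT_k\,\D_{k-1}\,\subset\,\D_k\,\subset\,\T_k\,\D_{k-1}\qtx{for}0\leq k\leq n\,.
\end{equation}
By definition, $\smat{u\\v}\in\D_k$ if and only if some $\psi\in\Hh_k$ solves
$$
(H_{0,k}-\lambda)\psi=\Phi_ku\,,\qquad\Ups_0^*\psi=1\,,\qquad\Phi_k^*\psi=v\,.
$$
For $k\geq1$ write $\psi=\psi'+\psi''$ with $\psi'\in\Hh_{k-1}$ and $\psi''\in\ell^2(S_k)$. With two auxiliary unknowns $x,y\in\CC^{r_k}$ the system becomes
\begin{align*}
(H_{0,k-1}-\lambda)\psi'&=\Phi_{k-1}x\,,&\Ups_0^*\psi'&=1\,,&\Phi_{k-1}^*\psi'&=y\,,\\
(V_k-\lambda)\psi''&=\Ups_ky+\Phi_ku\,,&\Ups_k^*\psi''&=x\,,&\Phi_k^*\psi''&=v\,.
\end{align*}
The first line has a solution $\psi'$ exactly when $\smat{x\\y}\in\D_{k-1}$. Eliminating $\psi''$ from the second line with \eqref{eq-Rn}, we see that $\smat{u\\v}\in\D_k$ if and only if
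\begin{equation}\label{eq-step}
x=\alpha_ky+\beta_ku\qtx{and}v=\gamma_ky+\delta_ku\qtx{for some}\smat{x\\y}\in\D_{k-1}\,.
\end{equation}
For $k=0$ this equivalence is the definition of $\D_0$.

The transfer matrix formed with $B$ and $\bbb$ maps $\smat{x\\y}$ to $\smat{u\\v}$, where $u=Bx-\bbb y$ and $v=\gamma_ky+\delta_ku$. Then $\beta_ku=x-\alpha_ky$, so \eqref{eq-step} gives the first inclusion in \eqref{eq-incl}.

Conversely, let $\smat{u\\v}\in\D_k$ and take $\smat{x\\y}$ from \eqref{eq-step}. We have $\beta_ku\neq0$. Otherwise $\smat{0\\ \gamma_ky}$ would also satisfy \eqref{eq-step} and lie in $\D_k$, which is impossible because $\beta_{0,k}\,0\neq1$. Complete $\beta_ku$ to a basis of $\CC^{r_k}$. Let $B$ map $\beta_ku$ to $u$, and each other basis vector to one of its preimages under $\beta_k$. Then $\beta_kB=\II$ and $u=B\beta_ku=Bx-B\alpha_ky$. Hence the element of $\T_k$ formed with $B$ maps $\smat{x\\y}$ to $\smat{u\\v}$.
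\end{proof}

\section{The absorbing boundary}

On the finite-dimensional space $\Hh_n$ define
$$
L_n\,:=\,H_{0,n}\,-\,i\,\Phi_n\Phi_n^*\,.
$$
Since $H_{0,n}$ is Hermitian, all $\psi\in\Hh_n$ and $z\in\CC$ satisfy
\begin{equation}\label{eq-flux}
\im\,\langle(L_n-z)\psi,\psi\rangle\,=\,\im(z)\,\|\psi\|^2\,+\,\|\Phi_n^*\psi\|^2\,.
\end{equation}
In particular, for $\im(z)>0$ the matrix $L_n-z$ is invertible and $\|(L_n-z)^{-1}\|\leq1/\im(z)$. Moreover, by \eqref{eq-H},
\begin{equation}\label{eq-agree}
L_n\psi\,=\,H\psi\qtx{whenever}\psi\in\Hh_n\ \text{ and }\ \Phi_n^*\psi=0\,.
\end{equation}

Let $\xi_n$ and $\xi$ be the orthogonal projections of $\Ups_0$ onto $\Kk_n^\perp$ and $\Kk^\perp$. Then $\xi_n\in\Hh_n\ominus\Kk_n$, and $\xi_n\to\xi$ because the spaces $\Kk_n$ increase to $\Kk$.

\begin{prop}\label{prop-density}
For $\im(z)>0$ we have
$$
\int\frac{\rho_n(\lambda)}{\lambda-z}\,d\lambda\,=\,\langle\xi_n,(L_n-z)^{-1}\xi_n\rangle\,,\qtx{and}\int\rho_n(\lambda)\,d\lambda\,=\,\|\xi_n\|^2\,.
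$$
\end{prop}

\begin{proof}
By \eqref{eq-eigen}, $H_{0,n}$ preserves $\Kk_n$ and $\Phi_n^*$ vanishes on it. So the Hermitian matrices $H_{0,n}$ and $\Phi_n\Phi_n^*$ both preserve $\Hh_n\ominus\Kk_n$, and $L_n$ restricts to an operator $L$ on that space. If $L_n\psi=z\psi$ with $\im(z)\geq0$, then $\Phi_n^*\psi=0$ by \eqref{eq-flux}, and hence $\psi\in\Kk_n$ by \eqref{eq-agree}. Thus $L$ has no eigenvalue in the closed upper half plane, and the rational function
$$
m(z)\,:=\,\langle\xi_n,(L-z)^{-1}\xi_n\rangle
$$
has no pole there. At infinity, $m(z)=-\|\xi_n\|^2/z+O(|z|^{-2})$.

For real $\lambda\notin\spec(H_{0,n})$ put $\psi=(L-\lambda)^{-1}\xi_n$ and $g=\Phi_n^*\psi$, so that
$$
(H_{0,n}-\lambda)\psi\,=\,\xi_n+i\,\Phi_ng\,.
$$
Apply the map $\Phi_n^*(H_{0,n}-\lambda)^{-1}$, which annihilates $\Ups_0-\xi_n\in\Kk_n$. This gives $g=\gamma^\lambda_{0,n}+i\delta^\lambda_{0,n}g$. As $\delta^\lambda_{0,n}$ is Hermitian, \eqref{eq-flux} yields
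$$
\im m(\lambda)\,=\,\|g\|^2\,=\,\big\|(\II-i\delta^\lambda_{0,n})^{-1}\gamma^\lambda_{0,n}\big\|^2\,=\,\pi\rho_n(\lambda)\,.
$$

Now let $\im(z)>0$. Close the contour in the upper half plane for $m(\zeta)$, and in the lower half plane for $\overline{m(\bar\zeta)}$, to obtain
$$
\frac1{2\pi i}\int_\RR\frac{m(\lambda)}{\lambda-z}\,d\lambda\,=\,m(z)\qtx{and}\frac1{2\pi i}\int_\RR\frac{\overline{m(\lambda)}}{\lambda-z}\,d\lambda\,=\,0\,.
$$
The difference of these equations is the first assertion. It implies
$$
t\,\im m(it)\,=\,\int\frac{t^2}{\lambda^2+t^2}\,\rho_n(\lambda)\,d\lambda\qtx{for}t>0\,,
$$
and the second assertion follows by monotone convergence as $t\to\infty$.
\end{proof}

\section{The formula for the spectral measure}

\begin{proof}[Proof of Theorem~\ref{Theo-main}]
Part (i). The space $\Kk$ is the orthogonal sum, over $\lambda\in\RR$, of the closures of the spaces of compactly supported solutions of $H\psi=\lambda\psi$. So $\nu$ is a point measure, and if $\nu(\{\lambda\})>0$, then one such solution has $\|\psi\|=1$ and $\langle\psi,\Ups_0\rangle\neq0$. By \eqref{eq-eigen} it is an eigenvector of $H_{0,n}$ for all large $n$. For these $n$ and all $t>0$ we get $\im\alpha^{\lambda+it}_{0,n}\geq|\langle\psi,\Ups_0\rangle|^2/t$, and therefore $\lambda\in A^1_{0,n}$.

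\medskip
Part (ii). Being spanned by eigenvectors, $\Kk$ reduces $H$. Hence $\mu-\nu$ is the spectral measure of $H$ at $\xi$. Fix $z$ with $\im(z)>0$. We use the standard core argument, cf.\ \cite[Theorem~VIII.25]{RS}. If $\psi$ has compact support, then $L_n\psi=H\psi$ for large $n$ by \eqref{eq-agree}, so
$$
\|(L_n-z)^{-1}\xi_n-\psi\|\leq\frac{\|\xi_n-(H-z)\psi\|}{\im(z)}\,,\qquad
\|(H-z)^{-1}\xi-\psi\|\leq\frac{\|\xi-(H-z)\psi\|}{\im(z)}\,.
$$
By essential self-adjointness, $\|\xi-(H-z)\psi\|$ can be made arbitrarily small. As $\xi_n\to\xi$, it follows that $(L_n-z)^{-1}\xi_n\to(H-z)^{-1}\xi$. Proposition~\ref{prop-density} now gives
$$
\int\frac{\rho_n(\lambda)}{\lambda-z}\,d\lambda\,\longrightarrow\,\langle\xi,(H-z)^{-1}\xi\rangle\qtx{and}\int\rho_n(\lambda)\,d\lambda\,\longrightarrow\,\|\xi\|^2\,.
$$
The limits are the Stieltjes transform and the total mass of $\mu-\nu$. By the continuity theorem (Proposition~\ref{prop-cont}), $\rho_n(\lambda)\,d\lambda$ converges weakly to $\mu-\nu$.

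\medskip
Part (iii). Let $\lambda$ be $n$-regular. Put $M=(\II+(\delta^\lambda_{0,n})^2)^{1/2}$ and $h=M^{-1}\gamma^\lambda_{0,n}$, so that $\|h\|^2=\pi\rho_n(\lambda)$. Since \eqref{eq-R} is Hermitian at $\lambda$, the substitution $w=Mu$ gives
$$
\left\|\pmat{u\\ \delta^\lambda_{0,n}u}\right\|\,=\,\|w\|\qtx{and}\beta^\lambda_{0,n}u\,=\,\langle h,w\rangle\,.
$$
As $\D_n^\lambda$ is not empty, $h\neq0$. By the Cauchy--Schwarz inequality, the minimum of $\|w\|^2$ subject to $\langle h,w\rangle=1$ is $\|h\|^{-2}$, attained at $w=h/\|h\|^2$. This is the first equality, and Proposition~\ref{prop-prod} gives the other two.
\end{proof}

\begin{rem}
The matrix-valued limit formula of \cite{BST}, where $\Ups_0$ has $r_0$ independent columns, follows with three changes.
\begin{enumerate}[(i)]
\item Applying Theorem~\ref{Theo-main}(ii) to the vectors $\Ups_0c$ and polarizing gives the matrix densities $h^*h/\pi$.
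\item If $h^*w=\II$ and $w_0=h(h^*h)^{-1}$, then $w^*w=(h^*h)^{-1}+(w-w_0)^*(w-w_0)$. This replaces the Cauchy--Schwarz inequality.
\item In Section~\ref{sec-prod} the matrices $u,v,x,y$ have $r_0$ columns, and the construction of $B$ needs $\beta_ku$ to be injective. If $\beta_kuc=0$ for a unit vector $c$, then by \eqref{eq-step} the matrix $u(\II-cc^*)$ would be a right inverse of $\beta_{0,k}$. This is impossible, since it annihilates $c$.
\end{enumerate}
\end{rem}

\appendix

\section{Stieltjes transforms and weak limits of measures}

The continuity theorem is used in the following form.

\begin{prop}\label{prop-cont}
Let $\sigma_n$ and $\sigma$ be finite positive Borel measures on $\RR$. Suppose that $\sigma_n(\RR)\to\sigma(\RR)$ and that
$$
\int\frac{d\sigma_n(\lambda)}{\lambda-z}\,\longrightarrow\,\int\frac{d\sigma(\lambda)}{\lambda-z}\qtx{whenever}\im(z)>0\,.
$$
Then $\int f\,d\sigma_n\to\int f\,d\sigma$ for every bounded continuous function $f$.
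\end{prop}

\begin{proof}
For probability measures this is the classical statement, see for instance \cite{GH}. If $\sigma(\RR)>0$, divide each measure by its mass for large $n$. If $\sigma(\RR)=0$, then $|\int f\,d\sigma_n|\leq\|f\|_\infty\,\sigma_n(\RR)\to0$.
\end{proof}

\end{document}
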